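\documentclass[twoside,letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Cpg}{\mathcal C^0_{p,\gamma}}
\newcommand{\gr}{g_{\scriptscriptstyle\mathrm R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Morse Relations for Brachistochrones]
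{A Short Proof of the Morse Relations for Travel Time Brachistochrones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giannoni, Piccione and Tausk proved an index theorem and global Morse
relations for the travel time brachistochrones that join an event to an
observer in a stationary spacetime. We give a short proof of both results
under the original hypotheses. The main step is the construction of a single
complete Riemannian metric whose geodesics from the event, normal to the
observer, correspond exactly to the brachistochrones, with the same indices.
No Lagrange multipliers, penalized functionals or limits of Morse relations
are needed. The proof also covers observers whose worldline is injective but
not embedded, for which the energy can fail the Palais--Smale condition.
\end{abstract}

\maketitle

\section{Introduction: Counting Relativistic Brachistochrones}
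\label{sec:intro}

In 1696 Johann Bernoulli asked which frictionless slide carries a weight
between two given points in the least time. In present language, the fastest
slides are geodesics of the metric $(\dd x^2+\dd y^2)/y$, where $y$ is the
depth below the level at which the weight would be at rest. This metric is
incomplete at $y=0$. The same incompleteness occurs in General Relativity,
and it is the main obstacle to a global theory.

The relativistic problem is posed in a Lorentzian manifold $(\M,g)$ with a
timelike Killing field $Y$. One fixes an event $p$, an integral line $\gamma$
of $Y$ and an energy $k>0$. A particle on a slide at rest with respect to $Y$
has a worldline $\sigma:[0,1]\to\M$ satisfying
\begin{equation}\label{eq:constraints}
g(\dot\sigma,Y)=-kT,\qquad g(\dot\sigma,\dot\sigma)=-T^2,
\end{equation}
where the constant $T>0$ is the proper time of the trip. The brachistochrones
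are the stationary points of $T$ among such curves from $p$ to $\gamma$.

Perlick \cite{Pe} found their equation in spacetimes that split as a product.
Giannoni, Piccione and Verderesi \cite{GPV} treated general stationary
spacetimes, relating the local minimizers of $T$ to Riemannian geodesics
orthogonal to $Y$. Existence and multiplicity were studied in \cite{GP}.
The Morse theory is due to Giannoni, Piccione and Tausk \cite{GPT}. They
proved an index theorem \cite[Theorem~7.12]{GPT} and used it to obtain their
main global result, the Morse relations \cite[Theorem~8.1]{GPT}. We know of
no other proof of these theorems.

We prove both here (Theorems~\ref{thm:index} and~\ref{thm:main}). The argument
is simpler than that of \cite{GPT} in three places.
\begin{itemize}
\item The first variation is computed in \cite{GPT} with Lagrange multipliers,
in a calculus of distributions developed for the purpose. We solve one linear
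equation in a parallel frame. This gives the manifold structure, the critical
points and their regularity together.
\item The constrained index is computed in \cite{GPT} by proving a second
Riemannian index theorem with spectral methods. We observe that the index form
is positive on an orthogonal complement of the constrained fields, so that the
usual index theorem suffices.
\item The incompleteness is handled in \cite{GPT} by a family of penalized
functionals, a priori estimates on each sublevel, deformation retractions and
a passage to the limit. We change the metric once, in a collar that no
geodesic from $p$ to $\gamma$ can enter, either before or after the change.
\end{itemize}
Besides standard facts on Sobolev manifolds of curves, we quote two classical
results, which \cite{GPT} also relies on: the Riemannian index theorem with
one variable endpoint, and Morse theory on Hilbert manifolds. No result on
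brachistochrones is assumed.

Several ingredients come from earlier work. The metric $h$ and the deformation
along the flow of $Y$ in Section~\ref{sec:setup} are those of \cite{GPV,GPT}.
The integrations by parts in Lemma~\ref{lem:split} are classical, and they
occur in the proof of \cite[Theorem~6.9]{GPT}. Completing a metric by a
conformal factor goes back to Nomizu and Ozeki \cite{NO}. Convex functions and
convex hypersurfaces were used to find geodesics in incomplete manifolds by
Gordon \cite{Go} and by Bartolo, Germinario and S\'anchez \cite{BGS}. Goodman
\cite{Gd} modifies a metric in order to confine its minimizing geodesics. Here
we must control all geodesics, of every length, near a noncompact boundary,
and for this we use a collar of variable width.

Section~\ref{sec:setup} contains the variational setting, and
Section~\ref{sec:first} the first variation. The index theorem is proved in
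Section~\ref{sec:index} and the Morse relations in Section~\ref{sec:global}.
Appendix~\ref{sec:recurrent} supplies the extra step needed when $\gamma$ is
not embedded. This case is allowed by the statement in \cite{GPT}, but is not
covered by the proof given there.

\section{The Spaces of Curves and the Riemannian Picture}
\label{sec:setup}

With $(\M,g)$, $Y$ and $k$ as above, put
\[
\beta=-g(Y,Y),\qquad \Psi=k^2-\beta,\qquad U=\{\Psi>0\}.
\]
Define Riemannian metrics on $\M$ and on $U$, respectively, by
\[
\gr=g+\frac2\beta\,g(\cdot,Y)\otimes g(\cdot,Y),\qquad
h=\frac\beta\Psi\,\gr .
\]
The flow $\psi_r$ of $Y$ preserves $\beta$, hence also $U$ and $h$. We assume
that it is complete on $U$. Vectors orthogonal to $Y$ are called
\emph{horizontal}; this means the same thing for $g$, $\gr$ and $h$.

Unless stated otherwise, $\ip\cdot\cdot$, $|\cdot|$, the connection $\nabla$,
the curvature $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ and the word
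geodesic refer to $h$. A prime on a vector field along a curve denotes its
covariant derivative. Since $Y$ is Killing for $h$, the operator $\nabla Y$ is
skew-symmetric, and along a geodesic $w$ the field $Y$ is Jacobi and
$\ip{\dot w}Y$ is constant.

Fix $p\in U$ and an integral line $\gamma:\R\to U$ of $Y$ that does not pass
through $p$. For $i=1,2$ let
\[
\Omega^i=\big\{(w,s)\in H^i([0,1],U)\times\R:\ w(0)=p,\ w(1)=\gamma(s)\big\}.
\]
This is a Hilbert manifold. Its tangent vectors are the $H^i$ fields $V$ along
$w$ with $V(0)=0$ and $V(1)\in\R Y$. If $\gamma$ is injective, then $w$
determines $s$, and we usually omit $s$ from the notation.

\begin{definition}
Let $\B$ be the set of $\sigma\in\Omega^2$ that satisfy
\eqref{eq:constraints} for some constant $T=T(\sigma)>0$. It is a submanifold
of $\Omega^2$ (Proposition~\ref{prop:first}). A \emph{brachistochrone} of
energy $k$ from $p$ to $\gamma$ is a critical point of $T$ on $\B$.
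\end{definition}

For $t_0\in[0,1[$, a curve $\sigma:[t_0,1]\to U$ and a number $T>0$, define
\[
\D_{t_0}(\sigma,T)=(w,T),\qquad w(t)=\psi_{r(t)}(\sigma(t)),\qquad
r(t)=-kT\int_{t_0}^t\frac{\dd t'}{\beta(\sigma(t'))}.
\]
Since $\beta(w)=\beta(\sigma)$, changing the sign of $r$ gives the inverse
map. So $\D_{t_0}$ is a diffeomorphism of $H^i([t_0,1],U)\times\R^+$, and
$\D_0$ induces a diffeomorphism of $\Omega^i\times\R^+$. The differential has
the form
\begin{equation}\label{eq:dD}
(\zeta,\tau)\longmapsto\big(\dd\psi_r(\zeta+\alpha Y),\tau\big),
\qquad\alpha(t_0)=0,
\end{equation}
where $\alpha$ is the variation of $r$. Both it and its inverse preserve the
conditions of vanishing at $t_0$ and of being parallel to $Y$ at $1$.

\begin{lemma}\label{lem:D}
The pair $(\sigma,T)$ satisfies \eqref{eq:constraints} if and only if
\begin{equation}\label{eq:horizontal}
\ip{\dot w}Y=0,\qquad |\dot w|^2=T^2.
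\end{equation}
The map \eqref{eq:dD} identifies the solutions of the two linearized systems.
\end{lemma}

\begin{proof}
Write $\dot\sigma=v+cY$ with $v$ horizontal. Then
\[
g(\dot\sigma,Y)=-c\beta,\qquad
g(\dot\sigma,\dot\sigma)=\frac\Psi\beta|v|^2-c^2\beta,\qquad
\dot w=\dd\psi_r\Big(v+\Big(c-\frac{kT}\beta\Big)Y\Big).
\]
In each system, the pair of differences between left and right sides is
therefore obtained from $(c-kT/\beta,\ |v|^2-T^2)$ by multiplying, at each
$t$, by an invertible triangular matrix. Both statements follow.
\end{proof}

\section{The First Variation}
\label{sec:first}

For a field $V$ along a curve $w$, the variation of $\ip{\dot w}Y$ is
\[
\ell(V)=\ip{V'}Y+\ip{\dot w}{\nabla_VY}=\ip{V'}Y-\ip V{Y'}.
\]
If $w$ is horizontal and $a$ is a real function, then
\begin{equation}\label{eq:vertical}
\ell(aY)=a'|Y|^2,\qquad\ip{(aY)'}{\dot w}=0.
\end{equation}

\begin{proposition}\label{prop:first}
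The set $\B$ is a smooth submanifold of $\Omega^2$. The map $\sigma\mapsto w$
given by $\D_0$ is a bijection from the brachistochrones to the horizontal
geodesics from $p$ to $\gamma$. In particular, brachistochrones are smooth.
\end{proposition}

\begin{proof}
The function $T$ is the restriction to $\B$ of the smooth function
$-k^{-1}\int_0^1g(\dot\sigma,Y)\,\dd t$ on $\Omega^2$. So we may identify $\B$
with the graph of $T$, and then, by Lemma~\ref{lem:D}, with the zero set
$\mathcal N$ of the smooth map
\[
\Omega^2\times\R^+\to H^1([0,1],\R^2),\qquad
(w,T)\mapsto\big(\ip{\dot w}Y,\ \tfrac12(|\dot w|^2-T^2)\big).
\]
To see that its differential is onto at $(w,T)\in\mathcal N$, we must solve
\begin{equation}\label{eq:linear}
\ell(V)=f_1,\qquad\ip{V'}{\dot w}-T\tau=f_2
\end{equation}
for given $f_1,f_2\in H^1$. By \eqref{eq:vertical}, once the second equation
is solved, we can solve the first by adding to $V$ a field $aY$ with
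$a\in H^2$ and $a(0)=0$.

Let $P(t):T_pU\to T_{w(t)}U$ be parallel transport, which is of class $H^2$.
Put $u=P^{-1}\dot w\in H^1$, so that $|u|=T$. We try
\[
V(t)=P(t)\int_0^tx,\qquad x=\frac{f_2+T\tau}{T^2}\,u+y,
\]
where $y\in H^1([0,1],T_pU)$ is pointwise orthogonal to $u$. The second
equation then holds, and it suffices to arrange $\int_0^1x=0$.

Suppose that $w$ is a geodesic. Then $u$ is constant, and we take $y=0$ and
$T\tau=-\int_0^1f_2$.

Suppose that $w$ is not a geodesic. We claim that the integrals $\int_0^1y$
fill $T_pU$. Let $e$ be orthogonal to all of them, and take
$y=e-T^{-2}\ip eu u$. Then $\int_0^1|y|^2=\ip e{\int_0^1y}=0$, so $e$ is a
multiple of $u(t)$ for every $t$. As $u$ is continuous, nonconstant and of
constant length, $e=0$. This proves the claim. Hence in this case
\eqref{eq:linear} is solvable \emph{for every value of $\tau$}.

Thus $\mathcal N$ is a submanifold. Its tangent space is given by
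\eqref{eq:linear} with $f_1=f_2=0$, and $\dd T(V,\tau)=\tau$. If $w$ is not a
geodesic, we have found a tangent vector with $\tau=1$, so $(w,T)$ is not
critical. If $w$ is a geodesic, every tangent vector satisfies
\begin{equation}\label{eq:tau}
T\tau=\int_0^1\ip{V'}{\dot w}\,\dd t=\ip{V(1)}{\dot w(1)}=0,
\end{equation}
so $(w,T)$ is critical. Finally, a horizontal geodesic from $p$ to $\gamma$
is nonconstant, and so belongs to $\mathcal N$ with $T=|\dot w|$.
\end{proof}

The same proof applies on any interval $[t_0,1]$, with any initial point and
any final integral line in $U$. Thus $\D_{t_0}$ identifies the
brachistochrones on $[t_0,1]$, with arbitrary endpoints, with the nonconstant
horizontal geodesics on that interval.

\section{The Second Variation and the Index Theorem}
\label{sec:index}

Fix a brachistochrone $\sigma$ from $p$ to $\gamma$, and let $w$ be the
corresponding geodesic.

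\begin{definition}\label{def:focal}
A \emph{b-Jacobi field} along $\sigma|_{[t_0,1]}$ is the variational field of
a smooth family of brachistochrones of energy $k$ on $[t_0,1]$, whose
endpoints may move. Let $\J_\sigma(t_0)$ be the set of b-Jacobi fields $\zeta$
with $\zeta(t_0)=0$ and $\zeta(1)\in\R Y$. It is a vector space by
Lemma~\ref{lem:jacobi}; put $\mu_\sigma(t_0)=\dim\J_\sigma(t_0)$. The point
$\sigma(t_0)$ is \emph{b-focal} if $\mu_\sigma(t_0)>0$. The \emph{geometric
index} of $\sigma$ is
\[
\mu(\sigma)=\sum_{t_0\in[0,1[}\mu_\sigma(t_0).
\]
\end{definition}

These are the notions of \cite[Section~7]{GPT}. The condition
$\zeta(1)\in\R Y$ is left implicit in Definition~7.6 there; without it every
point would be b-focal.

Since $\ip{\dot w}Y$ is constant along geodesics, the horizontal geodesics
from $p$ to $\gamma$ are exactly the critical points of the energy
$E(w)=\frac12\int_0^1|\dot w|^2\,\dd t$ on $\Omega^1$. The Hessian of $E$ on
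$X=T_w\Omega^1$ is the index form
\[
I(V,W)=\int_0^1\big(\ip{V'}{W'}+\ip{R(\dot w,V)\dot w}W\big)\,\dd t
+c\,\ip{\nabla_{V(1)}Y}{\dot w(1)},\qquad W(1)=cY.
\]
Let $\J_w(t_0)$ be the space of Jacobi fields $J$ along $w$ with
\[
J(t_0)=0,\qquad J(1)\in\R Y,\qquad\ell(J)(1)=0.
\]
Its dimension is, by definition, the multiplicity of $w(t_0)$ as a focal point
of $\gamma$. The Riemannian index theorem with one variable endpoint states
that
\begin{equation}\label{eq:classical}
\ker I=\J_w(0),\qquad
\operatorname{ind}I=\sum_{t_0\in]0,1[}\dim\J_w(t_0)<\infty.
\end{equation}
See, for instance, \cite[Lemma~2.1, Theorem~2.5 and Remark~2.8]{PT}. The form
is restricted there to fields orthogonal to $\dot w$; by the next lemma this
makes no difference.

\begin{lemma}\label{lem:split}
Let $X_0=\{V\in X:\ell(V)=0,\ \ip{V'}{\dot w}=0\}$. The form $I$ has the same
index and kernel on $X$, on $X_0$, and on every closed subspace between them.
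The smooth fields of $X_0$ are dense in $X_0$.
\end{lemma}

\begin{proof}
For $V\in X$ write
\[
V=V_0+aY+b\dot w,\qquad a(t)=\int_0^t\frac{\ell(V)}{|Y|^2},\qquad
b=\frac{\ip V{\dot w}}{T^2}.
\]
Then $a(0)=b(0)=b(1)=0$. By \eqref{eq:vertical} and $\ell(b\dot w)=0$, the
map $V\mapsto V_0$ is a continuous projection onto $X_0$. It preserves
smoothness, which gives the density.

If $K$ is a Jacobi field and $f$ is a function, the integrand of $I(W,fK)$ is
\[
f'\big(\ip{W'}K-\ip W{K'}\big)+\big(f\ip W{K'}\big)'.
\]
Apply this to $aY$ and to $b\dot w$. For $aY$ the boundary terms cancel,
because $\nabla Y$ is skew-symmetric. For $b\dot w$ they vanish. Hence
\[
I(W,aY)=\int_0^1a'\,\ell(W)\,\dd t,\qquad
I(W,b\dot w)=\int_0^1b'\ip{W'}{\dot w}\,\dd t
\]
for all $W\in X$. It follows that the three summands of $V$ are
$I$-orthogonal, and
\[
I(V,V)=I(V_0,V_0)+\int_0^1\big(a'^2|Y|^2+b'^2T^2\big)\,\dd t.
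\]
So $X$ is the $I$-orthogonal sum of $X_0$ and a subspace on which $I$ is
positive definite.
\end{proof}

\begin{lemma}\label{lem:jacobi}
For each $t_0\in[0,1[$, the set $\J_\sigma(t_0)$ is a vector space isomorphic
to $\J_w(t_0)$.
\end{lemma}

\begin{proof}
The image of $\sigma|_{[t_0,1]}$ under $\D_{t_0}$ differs from $w|_{[t_0,1]}$
by a fixed isometry $\psi_c$, which we suppress. By Section~\ref{sec:first},
$\D_{t_0}$ identifies smooth families of brachistochrones with smooth families
of nonconstant horizontal geodesics. On either side, the variation $\tau$ of
$T$ is a linear function of the variational field. Therefore \eqref{eq:dD}
maps $\J_\sigma(t_0)$ linearly and bijectively onto the set of variational
fields $J$ of families of horizontal geodesics with $J(t_0)=0$ and
$J(1)\in\R Y$.

Such a field is Jacobi and has $\ell(J)=0$, so it lies in $\J_w(t_0)$.
Conversely, let $J\in\J_w(t_0)$. The function $\ell(J)$ is the Wronskian of
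two Jacobi fields, so it is constant. Hence
$\ip{J'(t_0)}Y=\ell(J)(t_0)=0$. For small $\theta$, the geodesics
\[
t\mapsto\exp_{w(t_0)}\big((t-t_0)(\dot w(t_0)+\theta J'(t_0))\big)
\]
are then horizontal, and their variational field is $J$.
\end{proof}

\begin{theorem}[Index theorem]\label{thm:index}
The point $\sigma(t_0)$ is b-focal if and only if $w(t_0)$ is a focal point of
$\gamma$, and the multiplicities agree. The Hessian $H^T(\sigma)$ of the
travel time has kernel $\J_\sigma(0)$, and
\[
\operatorname{ind}H^T(\sigma)=\operatorname{ind}I
=\sum_{t_0\in]0,1[}\mu_\sigma(t_0)<\infty.
\]
In particular, the index is $\mu(\sigma)$ if $p$ is not b-focal. The same
holds for the continuous extension of $H^T(\sigma)$ to the $H^1$ solutions of
the linearized constraints, which is the form considered in \cite{GPT}.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:jacobi}. By Lemma~\ref{lem:D} and
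\eqref{eq:tau}, the differential of $\D_0$ identifies the $H^1$ solutions of
the linearized constraints (with the boundary conditions of $\Omega^1$) with
$X_0$. It identifies $T_\sigma\B$ with the $H^2$ fields in $X_0$.

On $\mathcal N$ we have $E=T^2/2$, and $w$ is critical for $E$ on all of
$\Omega^2$. So $H^T(\sigma)$ corresponds to the restriction of $I/T$. Passing
to a dense subspace does not change the index, and the kernel in
\eqref{eq:classical} consists of smooth fields. The result now follows from
Lemma~\ref{lem:split}, formula \eqref{eq:classical} and
Lemma~\ref{lem:jacobi}.
\end{proof}

\section{A Complete Metric and the Morse Relations}
\label{sec:global}

We now adopt the hypotheses of \cite[Section~8]{GPT}:
\begin{enumerate}
\item $Y$ is complete in $U$;
\item $\gamma:\R\to U$ is an injective integral line of $Y$;
\item $p\in U$ (and $p\notin\gamma(\R)$, as throughout);
\item $k^2$ is a regular value of $\beta$;
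\item $\overline U$ is complete for $\gr$;
\item $\beta\ge\nu$ on $U$, for some constant $\nu>0$;
\item $p$ is not b-focal along any brachistochrone of energy $k$ from $p$ to
$\gamma$.
\end{enumerate}
Let $B_{p,\gamma}(k)$ be the set of these brachistochrones. Let $\Cpg$ be the
space of continuous paths in $U$ from $p$ to $\gamma(\R)$, with the uniform
topology.

\begin{theorem}[Morse relations]\label{thm:main}
Assume \textup{(1)--(7)}. For every field $\K$ there is a formal power series
$Q$, with coefficients in $\N\cup\{+\infty\}$, such that
\begin{equation}\label{eq:morse}
\sum_{\sigma\in B_{p,\gamma}(k)}\lambda^{\mu(\sigma)}
=\sum_{i=0}^\infty\dim H_i(\Cpg;\K)\,\lambda^i+(1+\lambda)Q(\lambda).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem~8.1]{GPT} the sum on the right is printed as starting at
$i=1$. This is a misprint: the proof there, and the applications, use $i=0$.
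\end{remark}

The metric $h$ is incomplete at $\partial U$, like Bernoulli's. The following
proposition removes this difficulty.

\begin{proposition}\label{prop:complete}
There are an open set $O\subset U$ containing $p$ and $\gamma(\R)$, and a
complete Riemannian metric $\tilde h$ on $U$, with the following properties:
$\tilde h=h$ on $O$, and every geodesic segment of $h$ or of $\tilde h$ with
both endpoints in $O$ lies in $O$.
\end{proposition}

\begin{proof}
Write $h=G/\Psi$, where $G=\beta\gr$ is a smooth metric on all of $\M$. In
this proof $\grad$, $\Hess$ and $\|\cdot\|$ refer to $G$.

\smallskip\noindent\emph{The collar.}
By (4), the continuous function
\[
\eta=\min\Big\{1,\ \Psi(p),\ \Psi(\gamma(0)),\
\frac{|\Psi|+\|\grad\Psi\|^2}{3+\|\grad\Psi\|+2\|\Hess\Psi\|}\Big\}
\]
is positive on $\M$. Choose a smooth function $\varepsilon>0$ on $\M$ with
\[
\varepsilon+\|\grad\varepsilon\|+\|\Hess\varepsilon\|<\eta.
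\]
To obtain one, take a locally finite partition of unity $(\xi_j)_{j\ge1}$ with
compact supports, and put $\varepsilon=\sum c_j\xi_j$, with $c_j>0$ so small
that the $j$th term satisfies this inequality with $2^{-j}\eta$ on the right.
Wherever $0<\Psi\le\varepsilon$, we have
\begin{multline*}
\Psi+\|\grad\Psi\|\,\|\grad\varepsilon\|
+2\Psi\big(\|\Hess\varepsilon\|+\|\Hess\Psi\|\big)\\
<\eta\big(3+\|\grad\Psi\|+2\|\Hess\Psi\|\big)\le\Psi+\|\grad\Psi\|^2,
\end{multline*}
that is,
\begin{equation}\label{eq:collar}
\|\grad\Psi\|^2-\|\grad\Psi\|\,\|\grad\varepsilon\|
-2\Psi\big(\|\Hess\varepsilon\|+\|\Hess\Psi\|\big)>0.
\end{equation}
On $U$ define
\[
\rho=\log(\varepsilon/\Psi),\qquad O=\{\rho<0\},\qquad
\tilde h=e^{2\chi(\rho)}h,
\]
where $\chi$ is smooth and nondecreasing, $\chi(x)=0$ for $x\le0$, and
$\chi(x)=x/2$ for $x\ge1$. Then $\tilde h=h$ on $O$. Since $\varepsilon<\eta$
and $\Psi$ is constant on $\gamma$, the set $O$ contains $p$ and $\gamma(\R)$.

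\smallskip\noindent\emph{Confinement.}
Suppose that an $\tilde h$-geodesic with endpoints in $O$ leaves $O$. Then
$\rho$ has an interior maximum along it, at a point where
$\Psi\le\varepsilon$. Let $v$ be the tangent vector there, scaled so that
$\|v\|=1$. We have $\dd\rho(v)=0$ and $\Hess^{\tilde h}\rho(v,v)\le0$.

Now $\tilde h=e^{2\varphi}G$ with $\varphi=\chi(\rho)-\frac12\log\Psi$. Since
$\dd\rho(v)=0$, the formula for a conformal change of connection gives
\[
\Hess^{\tilde h}\rho(v,v)=\Hess\rho(v,v)+G(\grad\varphi,\grad\rho).
\]
In the first term the squares of $\dd\varepsilon(v)/\varepsilon$ and
$\dd\Psi(v)/\Psi$ cancel, these numbers being equal. Using
$\Psi\le\varepsilon$ and $\chi'\ge0$, we get
\begin{align*}
\Hess\rho(v,v)
&=\frac{\Hess\varepsilon(v,v)}\varepsilon-\frac{\Hess\Psi(v,v)}\Psi
\ge-\frac{\|\Hess\varepsilon\|+\|\Hess\Psi\|}\Psi,\\
G(\grad\varphi,\grad\rho)
&\ge-\frac{G(\grad\Psi,\grad\rho)}{2\Psi}
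\ge\frac{\|\grad\Psi\|^2-\|\grad\Psi\|\,\|\grad\varepsilon\|}{2\Psi^2}.
\end{align*}
By \eqref{eq:collar} the sum is positive, a contradiction. The same
computation with $\chi\equiv0$ applies to $h$.

\smallskip\noindent\emph{Completeness.}
It suffices to show that every curve $[0,1[\,\to U$ of finite
$\tilde h$-length has a limit in $U$. By (6), $\tilde h\ge h\ge\nu k^{-2}\gr$.
So by (5) the curve has a limit $q\in\overline U$. Suppose that $\Psi(q)=0$.
Near $q$ we then have $\rho\ge1$, so $\tilde h=\varepsilon G/\Psi^2$. The
$\tilde h$-norm of $\dd\log\Psi$ is therefore
$\|\grad\Psi\|/\sqrt\varepsilon$, which is bounded near $q$. Hence $\log\Psi$
is bounded along the curve, contradicting $\Psi(q)=0$.
\end{proof}

Let $\tilde E$ be the energy of $\tilde h$ on $\Omega^1$. By
Proposition~\ref{prop:complete}, the critical points of $E$ and of $\tilde E$
are curves in $O$, and on the open set of such curves $\tilde E=E$. So the two
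functionals have the same critical points and Hessians. The form $I$ is a
compact perturbation of an inner product, so it is nondegenerate when its
kernel is zero. Proposition~\ref{prop:first}, Theorem~\ref{thm:index} and (7)
now give:
\begin{equation}\label{eq:summary}
\parbox{0.8\textwidth}{\itshape The critical points of $\tilde E$ are in
bijection with $B_{p,\gamma}(k)$. They are nondegenerate, and the one
corresponding to $\sigma$ has index $\mu(\sigma)$.}
\end{equation}

It remains to apply ordinary Morse theory. Give $\Omega^1$ the Riemannian
structure induced by the $H^1$ metric of $\tilde h$ and by $\dd s^2$. It is
complete, because $\tilde h$ is complete and $\Omega^1$ is closed in
$H^1([0,1],U)\times\R$; see \cite{Gr,Kl}.

We use the following theorem of Palais \cite{Pa}. Let $f$ be a smooth function,
bounded below, on a complete Riemannian Hilbert manifold. Suppose that its
critical points are nondegenerate and of finite index, and that it satisfies
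the Palais--Smale condition: every sequence on which $f$ is bounded and
$\|\dd f\|\to0$ has a convergent subsequence. Then the manifold is built by
attaching one handle for each critical point. It therefore has the homology of
a CW complex with one $i$-cell for each critical point of index $i$.

Let $m_i$ be the number of these cells, $b_i$ the $i$th Betti number over
$\K$, and $q_i$ the rank of the cellular boundary map from degree $i+1$ to
degree $i$. Then, with $q_{-1}=0$,
\begin{equation}\label{eq:cells}
m_i=b_i+q_i+q_{i-1}\qquad\text{in }\N\cup\{+\infty\}.
\end{equation}

The next two lemmas are standard. We include them in the form needed for an
arbitrary injective $\gamma$.

\begin{lemma}\label{lem:PS}
Let $(w_n,s_n)\in\Omega^1$, with $\tilde E(w_n)$ and $s_n$ bounded. Suppose
that the restriction of $\dd\tilde E(w_n)$ to the fields vanishing at both
endpoints tends to $0$ in norm. Then a subsequence converges.
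\end{lemma}

\begin{proof}
We work with $\tilde h$. Let $P_n$ be parallel transport along $w_n$, and put
$u_n=P_n^{-1}\dot w_n$ and $x_n=u_n-\int_0^1u_n$. The field
$V_n(t)=P_n(t)\int_0^tx_n$ vanishes at both endpoints, and
\[
\dd\tilde E(w_n)[V_n]=\|x_n\|_{L^2}^2,\qquad
\|V_n\|_{H^1}\le\sqrt2\,\|x_n\|_{L^2}.
\]
Hence $x_n\to0$ in $L^2$. Along a subsequence, $s_n$ converges and $u_n$ tends
in $L^2$ to a constant $u$. The pair $(w_n,P_n)$ solves the equation
$\dot w=Pu_n$, $P'=0$ on the frame bundle, whose right side is linear in
$u_n$. By Gronwall's inequality, $w_n$ converges in $H^1$ to the geodesic
$t\mapsto\exp_p(tu)$, which exists on $[0,1]$ by completeness.
\end{proof}

\begin{lemma}\label{lem:topology}
The spaces $\Omega^1$ and $\Cpg$ have the same singular homology.
\end{lemma}

\begin{proof}
Define $\Omega^0$ like $\Omega^1$, using continuous curves. Replacing $w(t)$
by $\psi_{-ts}(w(t))$ identifies each of these spaces with the product of $\R$
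and the corresponding space of paths from $p$ to $\gamma(0)$. For fixed
endpoints, the inclusion of $H^1$ paths into continuous paths is a homotopy
equivalence (see \cite{Gr} and \cite[\S17]{Mi}). So the same is true of
$\Omega^1\subset\Omega^0$.

The projection $\Omega^0\to\Cpg$ is a continuous bijection. A flow box of $Y$
meets $\gamma(\R)$ in countably many flow segments, so a connected subset of
the intersection lies in one segment. Hence $\gamma^{-1}\circ c$ is continuous
for every continuous map $c$ from a simplex to $\gamma(\R)$. The projection is
thus a bijection on singular simplices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\gamma:\R\to U$ is a proper map. On a sublevel of
$\tilde E$, the endpoint $\gamma(s)$ stays in a closed $\tilde h$-ball about
$p$. This ball is compact, so $s$ is bounded. By Lemma~\ref{lem:PS}, the
function $f=\tilde E$ satisfies the Palais--Smale condition. If $\gamma$ is
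not proper, take instead the function $f$ of Lemma~\ref{lem:recurrent}.

In both cases \eqref{eq:cells} applies to $f$. By \eqref{eq:summary}, $m_i$ is
the number of brachistochrones with $\mu(\sigma)=i$. By
Lemma~\ref{lem:topology}, $b_i=\dim H_i(\Cpg;\K)$. This is \eqref{eq:morse},
with $Q(\lambda)=\sum q_i\lambda^i$.
\end{proof}

\appendix

\section{Recurrent Observers and the Palais--Smale Condition}
\label{sec:recurrent}

In \cite{GPT} an injective $\gamma$ is taken to be embedded. We show below
that a nonproper $\gamma$ is recurrent. So an embedded $\gamma$ is proper, and
for it the proof is already complete. Hypotheses (1)--(7), however, do allow
recurrence.

\begin{example}
Let $\M=\R^2/\mathbb Z^2$, $g=\dd x^2-\dd y^2$, $k=1$ and
$Y=\partial_y+\alpha\partial_x$, with $\alpha\in\,]0,1[$ irrational. Then
$U=\M$, the metric $h$ is flat, there are no focal points, and (1)--(7) hold
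for any $p\notin\gamma(\R)$. The horizontal line through $p$ meets $\gamma$
for a dense set of values of its parameter. Thus $E$ has infinitely many
nondegenerate critical points in one sublevel, and the Palais--Smale condition
fails.
\end{example}

The remedy is to add to $\tilde E$ a term that grows with $|s|$, but only at
places where it cannot create critical points.

\begin{lemma}\label{lem:recurrent}
Assume \textup{(1)--(7)}, and suppose that $\gamma$ is not proper. Then there
is a smooth function $f\ge0$ on $\Omega^1$ that satisfies the Palais--Smale
condition and has the same critical points as $\tilde E$. At each of them, the
two Hessians differ by a positive factor.
\end{lemma}

\begin{proof}
By \eqref{eq:summary} the critical points of $\tilde E$ are isolated, hence
countable. Choose $s_0$ so that none of them ends at $q=\gamma(s_0)$.

Since $\gamma$ is not proper, $\gamma(t_j)$ converges in $U$ for some sequence
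with $|t_j|\to\infty$. The flow preserves the $h$-distance $d$, so
\[
d\big(\gamma(s_0\pm(t_i-t_j)),q\big)=d\big(\gamma(t_i),\gamma(t_j)\big).
\]
Thus $\gamma$ returns arbitrarily close to $q$, both as $s\to+\infty$ and as
$s\to-\infty$. Its speed is constant. So for each neighborhood $W$ of $q$, the
set $\gamma^{-1}(W)$ contains, toward each end of $\R$, infinitely many
disjoint intervals of a fixed length.

For $n\ge1$ put $e_n=n+2^{n+2}$. For an $\tilde h$-geodesic $w:[0,1]\to U$
starting at $p$, put $\kappa(w)=\tilde h(\dot w(1),Y)$. There are an open
neighborhood $W_n$ of $q$ and a number $\delta_n>0$ such that
\begin{equation}\label{eq:gap}
\tilde E(w)\le e_n\ \text{ and }\ w(1)\in W_n
\quad\Longrightarrow\quad|\kappa(w)|\ge\delta_n.
\end{equation}
Otherwise, a convergent subsequence of initial velocities would give a
critical point of $\tilde E$ ending at $q$.

Choose smooth functions $A_n,B_n:\R\to[0,1]$ as follows.
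\begin{itemize}
\item $A_n=0$ on $[-n,n]$, $A_n(s)=1$ for $|s|$ large,
$\supp A_n'\subset\gamma^{-1}(W_n)$ and $|A_n'|\le2^{-n-1}\delta_n$. The
intervals found above make this possible.
\item $B_n=1$ on $]-\infty,n]$, $B_n=0$ on $[e_n,\infty[$ and
$|B_n'|\le2^{-n-1}$.
\end{itemize}
Define
\[
F(e,s)=e+\sum_{n\ge1}A_n(s)B_n(e),\qquad f(w,s)=F(\tilde E(w),s).
\]
The sum is locally finite. We have $\partial_eF\ge\frac12$ and
$\dd f=\partial_eF\,\dd\tilde E+\partial_sF\,\dd s$.

On a sublevel $\{f\le c\}$ we have $\tilde E\le c$. Fix a positive integer
$N>c$. If $e\le c$ and $|s|$ is large, the terms with $N\le n<2N$ all equal
$1$. Hence $s$ is bounded on the sublevel. Since $\dd s$ vanishes on fields
that vanish at both endpoints, Lemma~\ref{lem:PS} gives the Palais--Smale
condition for $f$.

Testing on the same fields shows that a critical point of $f$ or of $\tilde E$
is an $\tilde h$-geodesic. At such a geodesic $\dd\tilde E=\kappa\,\dd s$.
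Call $n$ \emph{active} if $s\in\supp A_n'$ and $\tilde E(w)\le e_n$. Only
finitely many $n$ are active, and they satisfy $\delta_n\le|\kappa|$ by
\eqref{eq:gap}. The other terms of $F$ are locally independent of $s$. If
$\kappa\ne0$, then
\[
|\partial_sF|\le\sum_{n\text{ active}}2^{-n-1}|\kappa|
<\tfrac12|\kappa|\le|\kappa|\,\partial_eF,
\]
so neither $\dd f$ nor $\dd\tilde E$ vanishes. If $\kappa=0$, no $n$ is
active. Near this point $f$ is then a function of $\tilde E$ alone, with
positive derivative, and the conclusion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} R. Bartolo, A. Germinario and M. S\'anchez,
\emph{Convexity of domains of Riemannian manifolds}, arXiv:math/0004075.

\bibitem{GP} F. Giannoni and P. Piccione,
\emph{An existence theory for relativistic brachistochrones in stationary
space-times}, J. Math. Phys. \textbf{39} (1998), 6137--6152.

\bibitem{GPT} F. Giannoni, P. Piccione and D. V. Tausk,
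\emph{Morse theory for the travel time brachistochrones in stationary
spacetimes}, arXiv:math-ph/9905007. All numbering and comments refer to the
1999 preprint.

\bibitem{GPV} F. Giannoni, P. Piccione and J. A. Verderesi,
\emph{An approach to the relativistic brachistochrone problem by
sub-Riemannian geometry}, J. Math. Phys. \textbf{38} (1997), 6367--6381.

\bibitem{Gd} J. R. Goodman,
\emph{Geodesic confinement and variational limits of Riemannian penalty
metrics}, arXiv:2612.11372.

\bibitem{Go} W. B. Gordon,
\emph{The existence of geodesics joining two given points},
J. Differential Geom. \textbf{9} (1974), 443--450.

\bibitem{Gr} K. Grove,
\emph{Condition (C) for the energy integral on certain path spaces and
applications to the theory of geodesics},
J. Differential Geom. \textbf{8} (1973), 207--223.

\bibitem{Kl} W. Klingenberg, \emph{Riemannian Geometry},
de Gruyter, Berlin, 1982.

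\bibitem{Mi} J. Milnor, \emph{Morse Theory},
Princeton University Press, Princeton, 1963.

\bibitem{NO} K. Nomizu and H. Ozeki,
\emph{The existence of complete Riemannian metrics},
Proc. Amer. Math. Soc. \textbf{12} (1961), 889--891.

\bibitem{Pa} R. S. Palais, \emph{Morse theory on Hilbert manifolds},
Topology \textbf{2} (1963), 299--340.

\bibitem{Pe} V. Perlick,
\emph{The brachistochrone problem in a stationary space-time},
J. Math. Phys. \textbf{32} (1991), 3148--3157.

\bibitem{PT} P. Piccione and D. V. Tausk,
\emph{A note on the Morse index theorem for geodesics between submanifolds in
semi-Riemannian geometry}, J. Math. Phys. \textbf{40} (1999), 6682--6688.
Numbering as in arXiv:math/9905136.

\end{thebibliography}

\end{document}
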